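\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\HG{H_{G}}
\def\HT{H_{T}}
\def\hHG{H^{G}}
\def\LL{\mathcal L}
\def\ppp{\mathfrak p}
\def\qqq{\mathfrak q}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Syzygies and the Atiyah--Bredon sequence]
  {Syzygies and the Atiyah--Bredon sequence\\for non-abelian Lie groups: a short proof}
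\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(G\) be a compact connected Lie group. Franz proved that the equivariant cohomology
  of a \(G\)-space is a \(j\)-th syzygy if and only if the Atiyah--Bredon sequence is exact
  at its first \(j\) terms. We give a short proof from textbook facts.
  The Vietoris--Begle theorem and Hilbert's syzygy theorem yield two bounds for the terms of the sequence,
  and a dimension shift then gives both implications at once.
  The argument uses neither equivariant homology nor the torus case.
  The same two bounds also lead to the description of the cohomology of the Atiyah--Bredon complex
  by \(\Ext\) modules.
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a compact connected Lie group of rank~\(r\). The real cohomology \(R=H^{*}(BG)\)
is a polynomial ring on \(r\)~generators. A finitely generated \(R\)-module~\(M\) is a \emph{\(j\)-th syzygy}
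if it fits into an exact sequence \(0\to M\to F_{1}\to\dots\to F_{j}\) whose terms~\(F_{k}\) are free of finite rank.
For \(j=1\), \(2\) and~\(r\) this means torsion-free, reflexive and free, respectively.

As in~\cite{Franz}, a \emph{\(G\)-space} is a closed \(G\)-stable subset~\(X\) of a \(G\)-manifold or \(G\)-orbifold.
Its \emph{infinitesimal orbit types} are the conjugacy classes of the Lie algebras of its isotropy groups.
The \emph{orbit filtration} \(\emptyset=X_{-1}\subset X_{0}\subset\dots\subset X_{r}=X\) is given by
\begin{equation}
  X_{i}=\{\,x\in X \mid \rank G_{x}\ge r-i\,\}.
\end{equation}
We put \(A^{i}=\HG^{*+i}(X_{i},X_{i-1})\), with \(A^{i}=0\) for~\(i>r\). Restriction to~\(X_{0}\) and the connecting maps
of the triples~\((X_{i+1},X_{i},X_{i-1})\) form the \emph{Atiyah--Bredon sequence}
\begin{equation}
  \label{eq:AB}
  0\longrightarrow \HG^{*}(X)\longrightarrow A^{0}\stackrel{\delta_{0}}\longrightarrow A^{1}
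  \stackrel{\delta_{1}}\longrightarrow\cdots\longrightarrow A^{r}\longrightarrow 0.
\end{equation}
Our aim is a short proof of the following result of Franz~\cite[Thm.~1.4]{Franz}.

\begin{theorem}
  \label{thm:main}
  Suppose that the \(G\)-space~\(X\) has finitely many infinitesimal orbit types and that \(\dim H^{*}(X)<\infty\).
  For any~\(j\ge1\), the \(R\)-module~\(\HG^{*}(X)\) is a \(j\)-th syzygy if and only if
  \begin{equation*}
    0\to\HG^{*}(X)\to A^{0}\to\dots\to A^{j-1}
  \end{equation*}
  is exact.
\end{theorem}

For tori, the exactness of~\eqref{eq:AB} in the free case goes back to Atiyah~\cite[Lecture~7]{Atiyah} and Bredon~\cite{Bredon},
and the full theorem to Allday--Franz--Puppe~\cite{AFP1}.
Franz's proof has two halves. The first expresses \(A^{i}\) through Weyl group invariants, shows that it is finitely generated
and deduces from the torus case that it is Cohen--Macaulay. The second uses equivariant homology and Theorem~\ref{thm:ext} below
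to reduce to the theorem for tori. Allday--Franz--Puppe later found an algebraic substitute for the second half \cite[Sec.~3]{AFP3}.
It takes the first half as input, along with an exactness condition on the localizations of~\eqref{eq:AB},
and it treats the two implications by separate depth estimates.

We shorten both halves. All that we need to know about the terms of~\eqref{eq:AB} is the following,
where \(\pd\) denotes projective dimension and \(\height\) the height of an ideal.

\begin{proposition}
  \label{thm:bounds}
  If \(X\) has finitely many infinitesimal orbit types, then for all~\(i\ge0\) we have
  \begin{equation}
    \label{eq:bounds}
    \pd_{R}A^{i}\le i
    \qquad\text{and}\qquad
    \height\ann A^{i}\ge i.
  \end{equation}
\end{proposition}

Both bounds pass to direct summands, and neither involves finite generation.
It is therefore enough to embed \(A^{i}\) as a summand of a module for which they are evident.
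They imply that the first non-zero cohomology module of~\eqref{eq:AB} has the form \(\Ext_{R}^{i}(R/J,\HG^{*}(X))\)
for an ideal~\(J\) of height~\(>i\). The vanishing of such modules characterizes syzygies, and Theorem~\ref{thm:main} follows.

Several ideas are borrowed. The map with acyclic fibres in Section~\ref{sec:orbit} and the subsequent passage to a maximal torus
are those that Goertsches--Rollenske~\cite[Prop.~4.2, Cor.~4.3]{GR} used for the lowest stratum of a compact manifold;
see also Baird~\cite[Sec.~3]{Baird} and Franz~\cite[Sec.~5]{Franz}.
We apply them directly to the closed pair~\((X_{i},X_{i-1})\).
For tori, the bound on the projective dimension appears in Franz--Puppe~\cite[Sec.~3]{FP}.
Working with the modules~\(\HG^{*}(X,X_{i-1})\) is Atiyah's method, compare~\cite[Lemma~4.1]{FP}.
In commutative algebra, an analogue of Theorem~\ref{thm:main} is the characterization of Serre's conditions
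by the Cousin complex \cite[Example~4.4]{SS}.

The other results of~\cite{Franz} on the sequence~\eqref{eq:AB} also follow from Proposition~\ref{thm:bounds}.
We include the next two \cite[Thm.~1.3, Cor.~1.5]{Franz}, although they play no role in the proof of Theorem~\ref{thm:main}.
Here \(\hHG_{*}(X)\) is equivariant homology.

\begin{theorem}
  \label{thm:ext}
  For \(X\) as in Theorem~\ref{thm:main} and~\(j\ge0\), there is an isomorphism
  \begin{equation*}
    H^{j}(A^{\bullet},\delta)\cong\Ext_{R}^{j}(\hHG_{*}(X),R).
  \end{equation*}
  It turns the map \(\HG^{*}(X)\to H^{0}(A^{\bullet},\delta)\) into the evaluation map.
\end{theorem}

\begin{corollary}
  \label{thm:pairing}
  For a compact oriented \(G\)-manifold or \(G\)-orbifold~\(X\), the following conditions are equivalent:
  \begin{enumerate}
  \item \(\HG^{*}(X)\) is reflexive.
  \item The Chang--Skjelbred sequence \(0\to\HG^{*}(X)\to A^{0}\to A^{1}\) is exact.
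  \item The pairing \(\HG^{*}(X)\times\HG^{*}(X)\to R\), \((a,b)\mapsto\int_{X}ab\) is perfect.
  \end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} lists the standard facts we rely on.
Proposition~\ref{thm:bounds} is proved in Section~\ref{sec:orbit} and Theorem~\ref{thm:main} in Section~\ref{sec:partial}.
Section~\ref{sec:homology} contains the supplements.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and standing assumptions}

Cohomology means Alexander--Spanier (equivalently, sheaf) cohomology with real coefficients.
Orbifolds are paracompact, so that \(G\)-spaces are locally compact, metrizable and finite-dimensional.
All pairs of spaces are closed. We write \(R_{K}=H^{*}(BK)\) for a compact Lie group~\(K\), and we fix a maximal torus~\(T\subset G\).
By Chevalley's theorem, \(R_{T}\) is free of finite rank over~\(R=R_{G}\).

Modules need not be finitely generated, and degree shifts are usually suppressed.
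The functors \(\Hom\) and~\(\Ext\) are taken over~\(R\). The unit ideal has height~\(\infty\).
Recall that \(\height(IJ)=\min(\height I,\height J)\).

\subsection{Syzygies}

\begin{lemma}
  \label{thm:vanishing}
  Let \(I\subset R\) be an ideal and \(A\) an \(R\)-module with \(\pd A\le i\).
  Then \(\Ext^{k}(R/I,A)=0\) for~\(k<\height I-i\).
\end{lemma}

\begin{proof}
  For \(A=R\) this is the equality of grade and height in a polynomial ring \cite[Thm.~1.2.5, Cor.~2.1.4]{BH}.
  It extends to projective modules since \(\Ext^{k}(R/I,-)\) commutes with direct sums.
  For~\(i>0\), write \(A\) as a quotient of a free module and apply induction to the kernel.
\end{proof}

Like the earlier proofs, we use the standard criterion for syzygies.

\begin{lemma}
  \label{thm:syzygy}
  A finitely generated \(R\)-module~\(M\) is a \(j\)-th syzygy if and only if
  \(\Ext^{i}(R/I,M)=0\) for all~\(i<j\) and all ideals~\(I\) of height~\(>i\).
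\end{lemma}

\begin{proof}
  By~\cite[Prop.~16.33]{BV}, being a \(j\)-th syzygy means that \(\depth M_{\ppp}\ge\min(j,\height\ppp)\) for all primes~\(\ppp\).
  By~\cite[Prop.~1.2.10]{BH}, the least~\(i\) with \(\Ext^{i}(R/I,M)\ne0\) is the minimum of~\(\depth M_{\ppp}\) over all~\(\ppp\supset I\).
\end{proof}

\subsection{Equivariant cohomology}

Let \(K\) be a compact Lie group, possibly disconnected, and let \((Y,Z)\) be a pair of locally compact metrizable \(K\)-spaces.
We need three classical facts.

\begin{enumerate}
\item[(a)] \emph{Let \(f\colon Y'\to Y\) be a proper \(K\)-map whose fibres over~\(Y\setminus Z\) are acyclic,
  that is, have the cohomology of a point. Then \(f\) induces an isomorphism \(H_{K}^{*}(Y,Z)\cong H_{K}^{*}(Y',f^{-1}(Z))\).}

  This is the relative Vietoris--Begle theorem, applied to finite-dimensional approximations of the Borel constructions.
  No condition is needed over~\(Z\): relative cohomology is the cohomology of the constant sheaf on the complement, extended by zero,
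  so the stalks of the Leray sheaves of~\(f\) vanish over~\(Z\). Compare~\cite[Sec.~II.4.17]{Godement}.

\item[(b)] \emph{If \(S\subset K\) is a maximal torus, then \(K/N_{K}(S)\) is acyclic, and \(H_{K}^{*}(Y,Z)\)
  is a direct summand of~\(H_{S}^{*}(Y,Z)\) as an \(R_{K}\)-module.}

  See~\cite[Sec.~III.1]{Hsiang}. The space~\(K/N_{K}(S)\) of maximal tori does not change if \(K\) is replaced by its identity component,
  \emph{cf.}~\cite[Lemma~3.2]{GR}. The summand consists of the invariants of the finite group~\(N_{K}(S)/S\).

\item[(c)] \emph{If \(Y\) is finite-dimensional and \(K\) is a torus with finite isotropy groups on~\(Y\setminus Z\),
  then \(H_{K}^{*}(Y,Z)\) vanishes in large degrees.}

  Indeed, it equals \(H^{*}(Y/K,Z/K)\) by~\cite[Prop.~3.10.9]{AP}, and we have \(\dim Y/K\le\dim Y\) by~\cite[Sec.~1.7]{Palais}.
\end{enumerate}

\section{The orbit filtration}
\label{sec:orbit}

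Let \(X\) be a \(G\)-space with finitely many infinitesimal orbit types.
The maximal tori of its isotropy groups then fall into finitely many conjugacy classes in~\(G\).
We choose a representative~\(L\subset T\) for each class.
The set~\(X_{i}\) is the union of the~\(G\cdot X^{L}\) with \(\dim L\ge r-i\), so it is closed.

\begin{proof}[Proof of Proposition~\ref{thm:bounds}]
  Let \(\LL\) be the set of representatives of dimension~\(r-i\), and write \(X^{L}_{i-1}=X^{L}\cap X_{i-1}\).
  Consider the closed subspace
  \begin{equation}
    X'=\coprod_{L\in\LL}G\times_{N_{G}(L)}X^{L}\;\subset\;\Bigl(\,\coprod_{L\in\LL}G/N_{G}(L)\Bigr)\times X_{i}.
  \end{equation}
  Its points are the pairs~\((S,x)\) where \(S\) is a conjugate of some~\(L\in\LL\) and \(S\subset G_{x}\).
  The projection~\(X'\to X_{i}\) is proper. If \(x\notin X_{i-1}\), then \(G_{x}\) has rank~\(r-i\).
  The fibre over~\(x\) is therefore the space of maximal tori of~\(G_{x}\), which is acyclic by~(b). From~(a) we get
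  \begin{equation}
    \HG^{*}(X_{i},X_{i-1})\cong\bigoplus_{L\in\LL}H_{N_{G}(L)}^{*}(X^{L},X^{L}_{i-1}).
  \end{equation}
  Each~\(N_{G}(L)\) has \(T\) as a maximal torus. By~(b), \(A^{i}\) is a direct summand of the finite direct sum
  of the \(R\)-modules~\(\HT^{*}(X^{L},X^{L}_{i-1})\). It suffices to prove the two bounds for each of these.

  Write \(T=L\times K\), where \(K\) is a torus of dimension~\(i\). Since \(L\) acts trivially on~\(X^{L}\),
  the Künneth formula gives an isomorphism
  \begin{equation}
    \label{eq:kunneth}
    \HT^{*}(X^{L},X^{L}_{i-1})\cong R_{L}\otimes_{\R}V,
    \qquad
    V=H_{K}^{*}(X^{L},X^{L}_{i-1}),
  \end{equation}
  of modules over~\(R_{T}=R_{L}\otimes_{\R}R_{K}\).

  By Hilbert's syzygy theorem, \(V\) has a free resolution of length~\(\le i\) over~\(R_{K}\).
  Tensoring with~\(R_{L}\) gives a resolution of~\eqref{eq:kunneth} that is free over~\(R_{T}\), hence over~\(R\).
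  This is the first bound.

  For \(x\in X^{L}\setminus X_{i-1}\), the torus~\(L\) is maximal in~\(G_{x}\), so \(K_{x}\) is finite.
  By~(c), \(V\) is bounded in degree. Hence \eqref{eq:kunneth} is annihilated by a power of the ideal~\(\qqq\subset R_{T}\)
  generated by~\(H^{2}(BK)\). The ring \(R_{T}/\qqq=R_{L}\) has dimension~\(r-i\) and is a finite extension of~\(R/(\qqq\cap R)\).
  Thus \(\qqq\cap R\) has height~\(i\), which gives the second bound.
\end{proof}

\section{Partial exactness}
\label{sec:partial}

From now on we only use that \((X_{i})\) is a filtration of~\(X=X_{r}\) by closed \(G\)-stable subsets satisfying~\eqref{eq:bounds}.
Put \(M^{i}=\HG^{*+i}(X,X_{i-1})\), so that \(M^{0}=\HG^{*}(X)\) and \(M^{i}=0\) for~\(i>r\).
The triple~\((X,X_{i},X_{i-1})\) has the exact sequence
\begin{equation}
  \label{eq:triple}
  M^{i+1}\stackrel{\gamma_{i}}\longrightarrow M^{i}\stackrel{\alpha_{i}}\longrightarrow A^{i}
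  \stackrel{\beta_{i}}\longrightarrow M^{i+1}\stackrel{\gamma_{i}}\longrightarrow M^{i}.
\end{equation}
The maps in~\eqref{eq:AB} are \(\alpha_{0}\) and, by naturality, \(\delta_{i}=\alpha_{i+1}\beta_{i}\).
We write \(\bar H^{i}\) for the cohomology of~\eqref{eq:AB} at~\(A^{i}\), and \(\bar H^{-1}=\ker\alpha_{0}\).

The ideal \(J_{i}=\prod_{k\ge i}\ann A^{k}\) has height~\(\ge i\).
It annihilates~\(M^{i}\), as one sees from~\eqref{eq:triple} by descending induction. In particular,
\begin{equation}
  \label{eq:killed}
  J_{i+1}\cdot\ker\alpha_{i}=J_{i+1}\cdot\im\gamma_{i}=0.
\end{equation}

\begin{lemma}
  \label{thm:key}
  Let \(i\ge0\), and assume that \(\alpha_{k}\) is injective for all~\(k<i\). Then
  \begin{equation*}
    \bar H^{i-1}\cong\ker\alpha_{i}
    \qquad\text{and}\qquad
    \Ext^{i}(R/I,M^{0})\cong\Hom(R/I,\ker\alpha_{i})
  \end{equation*}
  for every ideal~\(I\) of height~\(>i\).
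\end{lemma}

\begin{proof}
  For~\(k<i\) we have \(\gamma_{k}=0\), so \eqref{eq:triple} becomes a short exact sequence
  \begin{equation}
    \label{eq:short}
    0\to M^{k}\to A^{k}\to M^{k+1}\to0.
  \end{equation}
  The first claim is the definition if~\(i=0\).
  For~\(i>0\), these sequences show that the map into~\(A^{i-1}\) in~\eqref{eq:AB} has image~\(\ker\beta_{i-1}\)
  and that \(\beta_{i-1}\) is onto. Hence \(\beta_{i-1}\) identifies \(\bar H^{i-1}\) with~\(\ker\alpha_{i}\).

  By Lemma~\ref{thm:vanishing} we have \(\Ext^{n}(R/I,A^{k})=0\) for~\(n+k\le i\).
  The connecting maps of the sequences~\eqref{eq:short} therefore give isomorphisms
  \begin{equation}
    \Ext^{i}(R/I,M^{0})\cong\Ext^{i-1}(R/I,M^{1})\cong\dots\cong\Hom(R/I,M^{i}).
  \end{equation}
  The last module equals \(\Hom(R/I,\ker\alpha_{i})\) because \(\Hom(R/I,A^{i})=0\).
\end{proof}

In view of~\eqref{eq:killed}, the choice \(I=J_{i+1}\) in the lemma gives
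\begin{equation}
  \label{eq:first}
  \bar H^{i-1}\cong\ker\alpha_{i}\cong\Ext^{i}(R/J_{i+1},M^{0}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let \(s\le\infty\) be the least index such that \(\alpha_{s}\) is not injective.
  Lemma~\ref{thm:key} applies to every finite~\(i\le s\).
  For~\(i<s\) it shows that \(\bar H^{i-1}=0\) and that \(\Ext^{i}(R/I,M^{0})=0\) whenever \(\height I>i\).
  If \(s\) is finite, then both statements fail for~\(i=s\), by~\eqref{eq:first}.

  The sequence in the theorem is thus exact if and only if \(j\le s\).
  Since \(H^{*}(X)\) is finite-dimensional, the Serre spectral sequence shows that \(M^{0}\) is finitely generated.
  By Lemma~\ref{thm:syzygy}, it is a \(j\)-th syzygy if and only if \(j\le s\).
\end{proof}

\begin{remark}
  \label{rem:variants}
  The proof covers the variants of the theorem in~\cite[Sec.~6]{Franz}.
  If \((X_{i})\) is any filtration such that \(A^{i}\) is zero or Cohen--Macaulay of dimension~\(r-i\),
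  then \eqref{eq:bounds} holds by the Auslander--Buchsbaum formula.
  Facts~(a) to~(c) and the Künneth formula are also valid for compact supports, so nothing changes in that case.
  Cohomology with twisted coefficients is the \((-1)\)-eigenspace of the deck transformation on the cohomology of an orientation cover.
  Proposition~\ref{thm:bounds} applies to this cover, and its bounds pass to the eigenspace.
  In each case the finiteness hypothesis refers to the cohomology theory being used.
\end{remark}

\section{Equivariant homology}
\label{sec:homology}

We keep the setting of Section~\ref{sec:partial} and assume \(\dim H^{*}(X)<\infty\).

\subsection{Finite generation}

In~\cite{Franz}, the finite generation of the~\(A^{i}\) is obtained from a finiteness theorem for torus actions.
It is in fact a formal consequence of~\eqref{eq:bounds}.

\begin{lemma}
  \label{thm:fg}
  All \(M^{i}\) and~\(A^{i}\) are finitely generated.
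\end{lemma}

\begin{proof}
  Assume that \(M^{i}\) is finitely generated, as is the case for~\(i=0\). Let \(g_{1},\dots,g_{m}\) generate~\(J_{i+1}\).
  The map \(a\mapsto(g_{1}a,\dots,g_{m}a)\) is injective on~\(A^{i}\) by Lemma~\ref{thm:vanishing}.
  It takes values in~\((\im\alpha_{i})^{m}\) because \(J_{i+1}\) annihilates~\(M^{i+1}\).
  Hence \(A^{i}\) is finitely generated, and by~\eqref{eq:triple} so is~\(M^{i+1}\).
\end{proof}

With~\eqref{eq:bounds}, this says that \(A^{i}\) is zero or Cohen--Macaulay of dimension~\(r-i\), which recovers \cite[Cor.~1.2]{Franz}.

\subsection{The cohomology of the Atiyah--Bredon complex}

We now work with graded modules. Let \(0\to R\to E^{0}\to\dots\to E^{r}\to0\) be the minimal graded injective resolution,
with differential~\(\partial\). The associated primes of~\(E^{p}\) have height~\(p\) \cite[Sec.~3.6]{BH}, so that
\begin{equation}
  \label{eq:support}
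  \Hom(N,E^{p})=0\qquad\text{if \(p<\height\ann N\).}
\end{equation}
The derived dual~\(D^{\vee}\) of a differential graded (dg) \(R\)-module~\(D\) is the total complex of~\(\Hom(D,E^{\bullet})\).
Its elements are families of maps \(\varphi_{p}\colon D\to E^{p}\), and \((d\varphi)_{p}=\partial\varphi_{p-1}\pm\varphi_{p}d\).
The functor~\(D\mapsto D^{\vee}\) is exact, and the filtration by~\(p\) gives a spectral sequence
\begin{equation}
  \label{eq:ss}
  \Ext^{p}(H(D),R)\;\Rightarrow\;H(D^{\vee}).
\end{equation}
If \(H(D)\) is finitely generated, then \(D\to D^{\vee\vee}\) is a quasi-isomorphism.
(This is clear if \(H(D)\) is free and follows in general by induction on~\(\pd H(D)\).)

Let \(C^{i}\) be the Cartan complex of the pair~\((X,X_{i-1})\). These are dg \(R\)-modules with \(C^{i+1}\subset C^{i}\),
and the associated long exact sequence is~\eqref{eq:triple}. We take
\begin{equation}
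  \hHG_{*}(X)=H\bigl((C^{0})^{\vee}\bigr)
\end{equation}
as the definition of equivariant homology. It agrees with the definitions in~\cite{AFP1} and~\cite{Franz}, see~\cite[Sec.~2.5]{Franz}.
The outline of the next proof is that of Allday--Franz--Puppe for tori~\cite[Sec.~5]{AFP2}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
  Set \(D_{i}=(C^{i})^{\vee}\) and \(D'_{i}=(C^{i}/C^{i+1})^{\vee}\), with cohomology \(Q_{i}\) and~\(B_{i}\), respectively.
  Then \(Q_{0}=\hHG_{*}(X)\), and we have exact sequences
  \begin{equation}
    \label{eq:dual}
    0\to D'_{i}\to D_{i}\to D_{i+1}\to0.
  \end{equation}

  By~\eqref{eq:bounds} and~\eqref{eq:support}, \(\Ext^{p}(A^{i},R)=0\) for~\(p\ne i\). Hence \(B_{i}\cong\Ext^{i}(A^{i},R)\).
  This module is annihilated by~\(\ann A^{i}\), and the dual of a finitely generated free resolution of~\(A^{i}\) of length~\(i\)
  resolves it. So \(B_{i}\) also satisfies~\eqref{eq:bounds}, and \(\Ext^{p}(B_{i},R)=0\) for~\(p\ne i\).
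  By~\eqref{eq:ss}, a power of~\(J_{i+1}\) annihilates~\(Q_{i+1}\).
  The connecting map~\(Q_{i+1}\to B_{i}\) of~\eqref{eq:dual} therefore vanishes by Lemma~\ref{thm:vanishing}, and
  \begin{equation}
    \label{eq:BQ}
    0\to B_{i}\to Q_{i}\to Q_{i+1}\to0
  \end{equation}
  is exact. Thus the complex~\(\Hom(Q_{0},E^{\bullet})\) is filtered by the subcomplexes~\(\Hom(Q_{i},E^{\bullet})\),
  and the \(i\)-th subquotient~\(\Hom(B_{i},E^{\bullet})\) has cohomology only in degree~\(i\).
  As for cellular cochains, it follows that \(\Ext^{\bullet}(Q_{0},R)\) is the cohomology of the complex with terms~\(\Ext^{i}(B_{i},R)\)
  whose differential is the bottom row of the diagram
  \begin{equation}
    \label{eq:ladder}
    \begin{tikzcd}
      A^{i} \arrow{r}{\beta_{i}} \arrow{d}{e} & M^{i+1} \arrow{r}{\alpha_{i+1}} \arrow{d}{e} & A^{i+1} \arrow{d}{e} \\
      \Ext^{i}(B_{i},R) \arrow{r} & \Ext^{i+1}(Q_{i+1},R) \arrow{r} & \Ext^{i+1}(B_{i+1},R).
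    \end{tikzcd}
  \end{equation}

  We define the vertical maps. If \(\height\ann H(D)\ge i\), then the complexes~\(\Hom(D,E^{p})\) are acyclic for~\(p<i\).
  Every class in~\(H(D^{\vee})\) is then represented by a cocycle~\(\varphi\) with \(\varphi_{p}=0\) for~\(p<i\).
  The component~\(\varphi_{i}\) vanishes on boundaries and induces a cocycle~\(H(D)\to E^{i}\).
  This describes the edge map \(e\colon H(D^{\vee})\to\Ext^{i}(H(D),R)\) of~\eqref{eq:ss}.
  By Lemma~\ref{thm:fg} and biduality, we may identify \(A^{i}\) with \(H((D'_{i})^{\vee})\) and \(M^{i}\) with~\(H(D_{i}^{\vee})\).
  The outer maps in~\eqref{eq:ladder} are isomorphisms since the spectral sequences in question have a single column.
  The right square commutes by naturality.

  It remains to see that the left square commutes up to sign. Represent an element of~\(A^{i}\) by a cocycle~\(\varphi\in(D'_{i})^{\vee}\) as above.
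  By~\eqref{eq:BQ}, \(D'_{i}/dD'_{i}\) embeds into~\(D_{i}/dD_{i}\). Since the~\(E^{p}\) are injective, we can extend \(\varphi\) to~\(\psi\in D_{i}^{\vee}\)
  such that \(\psi_{p}=0\) for~\(p<i\) and \(\psi_{i}\) vanishes on boundaries.
  Then \(d\psi\in D_{i+1}^{\vee}\) represents \(\beta_{i}[\varphi]\), and its components vanish for~\(p\le i\).
  Again by~\eqref{eq:BQ}, each class in~\(Q_{i+1}\) comes from a cycle~\(z\in D_{i}\), and
  \begin{equation}
    (d\psi)_{i+1}(z)=\partial\psi_{i}(z).
  \end{equation}
  As \(\psi_{i}\) induces an extension to~\(Q_{i}\) of the cocycle~\(B_{i}\to E^{i}\) given by~\(\varphi_{i}\),
  the right-hand side computes the connecting map of~\eqref{eq:BQ} on~\(e[\varphi]\). This proves the isomorphism.

  Finally, the right square of~\eqref{eq:ladder} for~\(i=-1\) identifies the map \(M^{0}\to H^{0}(A^{\bullet},\delta)\)
  with \(e\colon M^{0}\to\Hom(Q_{0},R)\), which is evaluation.
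\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:pairing}]
  A compact orbifold satisfies the hypotheses of Theorem~\ref{thm:main}, and the case~\(j=2\) gives the equivalence of (1) and~(2).
  By Theorem~\ref{thm:ext}, condition~(2) says that \(\HG^{*}(X)\to\Hom(\hHG_{*}(X),R)\) is bijective.
  Equivariant Poincaré duality states that integration induces an isomorphism \(\HG^{*}(X)\cong\hHG_{*}(X)\),
  \emph{cf.}~\cite[Thm.~10.10.1]{GS}. Under it, the evaluation map becomes the adjoint of the pairing in~(3).
\end{proof}

\end{document}
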